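\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[On the Disruption of Channel Flows]{On the Disruption of Channel Flows in the Magnetorotational Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The magnetorotational instability in the incompressible shearing box produces exact, exponentially growing solutions known as channel flows. Goodman and Xu proposed in 1994 that these flows are destroyed by parasitic instabilities. We prove this for the full nonlinear equations, with or without viscosity and resistivity. In a sufficiently long box, every channel flow is disrupted by three-dimensional perturbations that are exponentially small in its amplitude and are applied at suitable late times. For a range of channel flows that includes the fastest growing ideal Keplerian one, we also prove Lyapunov instability from the initial time: a generic band-limited axisymmetric perturbation of size $\delta$ disrupts the flow at an amplitude asymptotic to $\log(1/\delta)$ times a constant, which we identify.
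\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}
\label{sec:intro}

The subject of this article is the incompressible magnetohydrodynamic (MHD) system in the shearing box,
\begin{align}
\label{eq:MHD}
\begin{split}
(\p_t-qx\p_y)u+u\cdot\nabla u-b\cdot\nabla b+\nabla p&=2u_ye_x-(2-q)u_xe_y+B_0\p_zb+\nu\Delta u,\\
(\p_t-qx\p_y)b+u\cdot\nabla b-b\cdot\nabla u&=-qb_xe_y+B_0\p_zu+\eta\Delta b,\\
\dive u=\dive b&=0.
\end{split}
\end{align}
The unknown $V=(u,b)$ is the deviation from the stationary state with velocity $-qxe_y$ and magnetic field $B_0e_z$, in a frame rotating with unit frequency. We assume $0<q<2$ and $B_0>0$. The viscosity $\nu\ge0$ and the resistivity $\eta\geq0$ are arbitrary. All unknowns are periodic functions of $(x,y+qtx,z)$ with periods $L_x$, $L_y$ and $2\pi n$, where $n$ is a positive integer. Sobolev norms use derivatives in $x,y,z$ and averages over a period cell. We write $V_{\neq}$ for $V$ minus its average in $x$ and $y$.

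System \eqref{eq:MHD} is the standard local model of an accretion disk, with $q=3/2$ for Keplerian rotation. Its stationary state is subject to the magnetorotational instability \cite{BH}. Goodman and Xu \cite{GX} observed that the growing modes with vertical wave vector solve the nonlinear equations at any amplitude; see \cite{PC} for the dissipative case. We choose the unit of length so that the wave number of the mode is $1$.

\begin{lemma}
\label{lem:channel}
Suppose that $s>0$ satisfies
\begin{align}
\label{eq:disp}
\big((s+\nu)(s+\eta)+B_0^2\big)^2+2(2-q)(s+\eta)^2=2qB_0^2,
\end{align}
and set
\begin{gather*}
\beta=\frac{B_0}{s+\eta},\qquad m=\frac{s+\nu+\beta B_0}{2},\qquad \varrho=m-\frac{q}{s+\eta},\\
\bu=(1,m,0),\qquad \bb=\beta(1,\varrho,0).
\end{gather*}
Then for every $A_0>0$ the \emph{channel flow}
\begin{align*}
A(t)\Phi,\qquad A(t)=A_0e^{st},\qquad \Phi=(\bu\sin z,\ \bb\cos z),
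\end{align*}
is a solution of \eqref{eq:MHD}.
\end{lemma}

We fix such a flow and allow all constants to depend on it and on the box. Our aim is to decide whether it persists under small perturbations. An energy estimate shows that it does so up to an amplitude that is logarithmic in the size of the perturbation.

\begin{lemma}
\label{lem:survive}
There is $c>0$ such that for all small $\delta>0$ the following holds. If $\|V(0)-A_0\Phi\|_{H^3}\le\delta$, then the solution exists and satisfies $\|V(t)-A(t)\Phi\|_{H^3}\le\delta^{1/2}$ as long as $A(t)\le c\log(1/\delta)$.
\end{lemma}

What happens afterwards is a basic question in the theory of the saturation of the magnetorotational instability. Goodman and Xu \cite{GX} froze the amplitude $A$, dropped shear, rotation and the vertical field, and computed growing modes of the resulting linear problem. They proposed that these \emph{parasitic modes} destroy the channel. Pessah and Goodman \cite{PG} and Latter, Lesaffre and Balbus \cite{LLB} extended the computation to dissipative fluids, and \cite[Section 5]{PG} predicts heuristically that the final amplitude is logarithmic in the initial size of the parasite. The neglected effects have remained a matter of debate. The channel grows while the parasite develops, and the shear sweeps every non-axisymmetric wave vector out of the unstable range \cite{LLB,LFG}. Both effects were followed numerically at the linear level in \cite{MP}, and nonlinear simulations can be found in \cite{LLB,Rem}. To our knowledge there has been no proof that a channel flow is unstable as a solution of \eqref{eq:MHD}. Rigorous long-wave instability results for \emph{stationary} periodic shear flows, with and without a constant magnetic field, were recently obtained in \cite{FFMP,CDMV}.

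The pair $\Phi$ is a stationary solution of the ideal MHD equations without shear, rotation or vertical field. For a horizontal wave vector $k\ne0$, let $\gamma(k)\geq0$ be the largest real part in the spectrum of the linearization of those equations at $\Phi$, acting on fields $e^{ik\cdot(x,y)}v(z)$ with $2\pi n$-periodic $v$. The precise definition is \eqref{eq:gamma}. The function $\gamma$ is bounded.

\begin{theorem}
\label{thm:axi}
Let $\kappa=2\pi/L_x$, $\gamma_J=\max_{1\le j\le J}\gamma(j\kappa e_x)$ and $\gamma_\infty=\sup_J\gamma_J$.
\begin{enumerate}
\item[(i)] If $\beta<1$, or if $\beta<\sqrt3$ and $n\ge2$, then $\gamma_\infty>0$ for all sufficiently large $L_x$.
\item[(ii)] Suppose that $\gamma_\infty>0$ and let $J$ be so large that $2\gamma_J>\gamma_\infty$. Let $\mathcal H_J$ be the space of real, divergence-free, $y$-independent pairs in $L^2$ whose wave numbers in $x$ are $\pm j\kappa$ with $1\le j\le J$. There is a closed proper subspace $E\subset\mathcal H_J$ with the following property.

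For every smooth $V_0\in\mathcal H_J\setminus E$ there is $\theta>0$ such that, for all small $\delta>0$, the solution of \eqref{eq:MHD} with $V(0)=A_0\Phi+\delta V_0$ remains smooth up to a first time $T_\delta$ at which
\begin{align*}
\|V_{\neq}(T_\delta)\|_{L^2}=\theta A(T_\delta).
\end{align*}
Moreover,
\begin{align}
\label{eq:law}
\lim_{\delta\to0}\frac{A(T_\delta)}{\log(1/\delta)}=\frac{s}{\gamma_J}.
\end{align}
\end{enumerate}
\end{theorem}

The second theorem places no restriction on $\beta$, $n$ or $L_x$.

\begin{theorem}
\label{thm:3d}
Suppose that $L_y>2\pi\sqrt{1+\varrho^2}$. There are constants $\theta,c,C,\delta_0>0$, a real divergence-free trigonometric polynomial $V_*$ and an arithmetic progression of times $t_l\to\infty$ such that the following holds. If
\begin{align*}
e^{-cA(t_l)}\le\delta\le\delta_0,
\end{align*}
then the solution of \eqref{eq:MHD} with $V(t_l)=A(t_l)(\Phi+\delta V_*)$ remains smooth up to a time $T\le t_l+C\log(1/\delta)/A(t_l)$ at which
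\begin{align*}
\|V_{\neq}(T)\|_{L^2}\ge\theta A(T).
\end{align*}
\end{theorem}

Several remarks are in order.
\begin{itemize}
\item In both theorems the solution moves away from \emph{all} horizontally homogeneous fields, by a fixed fraction of the channel amplitude and in the energy norm. In Theorem \ref{thm:axi} one may take $V_0$ to be a trigonometric polynomial, so the perturbation is small in every Sobolev or analytic norm.
\item Formula \eqref{eq:law} is the logarithmic law predicted in \cite{PG}. It gives $T_\delta=s^{-1}\log\log(1/\delta)+O(1)$. By Lemma \ref{lem:survive}, no perturbation of size $\delta$ in $H^3$ acts faster, up to the $O(1)$ term. The rate $\gamma_J$ is that of the ideal problem even when $\nu,\eta>0$.
\item For $\nu=\eta=0$ and $q=3/2$, channel flows exist for $B_0^2<3$, and $\beta<\sqrt3$ is equivalent to $B_0^2<3/2$. The fastest growing one has $B_0^2=15/16$, $s=3/4$, $\beta^2=5/3$ and $\varrho=-1$. Both theorems apply to it.
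\item Theorem \ref{thm:3d} perturbs the flow at late times. For $\beta\ge\sqrt3$ we do not prove instability with respect to perturbations at $t=0$. We also make no claim about the dynamics after the disruption.
\end{itemize}

The nonlinear step uses Grenier's expansion \cite{Gre}. Our background is not stationary, so there is no growing eigenfunction to expand around. In addition, dissipation and the vertical field are unbounded perturbations of the frozen operator. We deal with both points through Lyapunov forms in the spirit of \cite{DK}, chosen to differ from the energy by a form of finite rank.

The argument is divided as follows.
\begin{itemize}
\item Section \ref{sec:setting} proves the two lemmas, rescales the equations around the channel flow and constructs parasitic modes.
\item Section \ref{sec:linear} gives upper and lower bounds for the time-dependent linearized problem.
\item Section \ref{sec:nonlinear} treats the nonlinear problem and proves both theorems.
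\item Appendix \ref{app} contains a density statement used in Section \ref{sec:linear}.
\end{itemize}

\section{Channel Flows, Parasitic Modes and a Toy Model}
\label{sec:setting}

We use the standard local theory for \eqref{eq:MHD}. Solutions with data in $H^3$ are unique, exist as long as their $H^3$ norm stays bounded, and keep any higher regularity of the data during that time.

\begin{proof}[Proof of Lemma \ref{lem:channel}]
The quadratic terms vanish on horizontal fields that depend only on $z$. With $p=0$ the system reduces to
\begin{align*}
(s+\nu)\bu_x&=2\bu_y-B_0\bb_x,&(s+\nu)\bu_y&=-(2-q)\bu_x-B_0\bb_y,\\
(s+\eta)\bb_x&=B_0\bu_x,&(s+\eta)\bb_y&=-q\bb_x+B_0\bu_y.
\end{align*}
Three of these equations are the definitions of $m$, $\beta$ and $\varrho$. The remaining one reads $2m^2+2-q=q\beta^2$, which is \eqref{eq:disp}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:survive}]
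Let $\tilde V=V-A\Phi$. The operator $x\p_y$ is skew, and its commutator with $\p_x$ is $\p_y$ up to sign. The terms containing $B_0$ are skew, and those containing $\nu,\eta$ are dissipative. The usual $H^3$ estimate therefore gives
\begin{align*}
\tfrac{d}{dt}\|\tilde V\|_{H^3}\le C\big(1+A+\|\tilde V\|_{H^3}\big)\|\tilde V\|_{H^3}.
\end{align*}
Since $A\ge A_0$ and $\int_0^tA\le A(t)/s$, we obtain $\|\tilde V\|_{H^3}\le\delta e^{C'A(t)}$ as long as $\|\tilde V\|_{H^3}\le1$. Take $c=1/(2C')$.
\end{proof}

\subsection{Perturbations with One Horizontal Phase}

Fix a nonzero $(k_1,k_2)\in\frac{2\pi}{L_x}\Z\times\frac{2\pi}{L_y}\Z$ and put
\begin{align*}
k=k(t)=(k_1+qk_2t,\ k_2),\qquad \xi=k(t)\cdot(x,y)\in\R/2\pi\Z.
\end{align*}
In the variables $(x,y+qtx,z)$ the system is invariant under horizontal translations. By uniqueness, data that depend only on $(\xi,z)$ thus yield solutions that depend only on $(t,\xi,z)$. On such functions $\p_t-qx\p_y$ acts as $\p_t$ and $\nabla$ acts as $\nabla_k=(k\p_\xi,\p_z)$. From now on Sobolev norms are taken in $(\xi,z)$, and $\|\cdot\|$ is the $L^2$ norm.

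Let $P_k$ be the Leray projection associated with $\nabla_k$, applied to both $u$ and $b$. We define
\begin{align*}
Q_k(V,V')&=-P_k\big(u\cdot\nabla_ku'-b\cdot\nabla_kb',\ u\cdot\nabla_kb'-b\cdot\nabla_ku'\big),\\
D_kV&=\big(\nu\Delta_ku+B_0\p_zb,\ \eta\Delta_kb+B_0\p_zu\big),\\
RV&=P_k\big(2u_ye_x-(2-q)u_xe_y,\ -qb_xe_y\big)+\dot P_kV-sV,\\
L_kV&=Q_k(\Phi,P_kV)+Q_k(P_kV,\Phi),
\end{align*}
where $\dot P_k=\frac{d}{dt}P_{k(t)}$. Write $V=A(t)(\Phi+W)$ and use $\tau=A(t)/s$ as the time variable, so that $d\tau=A\,dt$. We apply $P_k$ to \eqref{eq:MHD} and use $P_k\p_tV=\p_tV-\dot P_kV$. This gives
\begin{align}
\label{eq:W}
\p_\tau W=L_kW+Q_k(W,W)+\frac1{s\tau}(D_k+R)W,\qquad \tau\ge\tau_0:=A_0/s.
\end{align}
Its linearization is
\begin{align}
\label{eq:lin}
\p_\tau W=L_kW+\frac1{s\tau}(D_k+R)W.
\end{align}
We consider \eqref{eq:lin} for all fields, divergence-free or not. It preserves real fields. It also preserves divergence-free fields, even when a divergence-free force is added, because $Z=(1-P_k)W$ satisfies $\p_tZ=(D_k-s-\dot P_k)Z$.

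In what follows $k$ stays in a ball $|k-k_*|\le|k_*|/2$ around some $k_*\neq0$. There $R$ is a uniformly bounded Fourier multiplier, and the symbol of $P_k$ is uniformly Lipschitz in $k$. Note also that $\re\langle D_kW,W\rangle\le0$.

Let $X_j$ be the space of fields $e^{ij\xi}v(z)$ with $v\in L^2(\R/2\pi n\Z;\C^6)$, and let $X^N=\bigoplus_{|j|\le N}X_j$. Equation \eqref{eq:lin} preserves each $X_j$. Write $\Phi=(U,B)$. On $X_j$ we have $L_k=S+K$, where
\begin{align}
\label{eq:SK}
\begin{split}
S&=-ijP_k\begin{pmatrix}k\cdot U&-k\cdot B\\-k\cdot B&k\cdot U\end{pmatrix}P_k,\\
KW&=-P_k\big(u_zU'-b_zB',\ u_zB'-b_zU'\big),\qquad (u,b)=P_kW.
\end{split}
\end{align}
The operator $S$ is bounded and skew-adjoint. Since $\p_zu_z=-ijk\cdot u$, and likewise for $b$, the operator $K$ maps $H^{r-1}\cap X_j$ boundedly to $H^r$ for $r\geq1$. In particular it is compact. Hence the spectrum of $L_k|_{X_j}$ off the imaginary axis consists of isolated eigenvalues of finite multiplicity. Their generalized eigenfunctions lie in the range of $P_k$. We set
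\begin{align}
\label{eq:gamma}
\gamma(k)=\max\{\re\lambda:\lambda\in\sigma(L_k|_{X_1})\}.
\end{align}
The norm of $K$ on $L^2$ is bounded independently of $k$, and so is $\gamma(k)$. For $j\neq0$ the corresponding maximum on $X_j$ is $\gamma(|j|k)$. On $X_0$ we have $L_k^2=0$.

\subsection{Kink and Pinch Modes}

The following reduction, and the two families of modes found below, go back to \cite{GX}. We need their existence as a theorem and therefore give proofs.

\begin{lemma}
\label{lem:ode}
Let $k=\kappa\hat k$ with $\kappa>0$ and $|\hat k|=1$. For $\im c>0$ let
\begin{align*}
F(z)=\big((\hat k\cdot\bu)\sin z-c\big)^2-(\hat k\cdot\bb)^2\cos^2z.
\end{align*}
If
\begin{align}
\label{eq:ode}
(F\zeta')'=\kappa^2F\zeta
\end{align}
has a nontrivial $2\pi n$-periodic solution, then $\gamma(k)\ge\kappa\im c$.
\end{lemma}

\begin{proof}
Let $\lambda=-i\kappa c$ and $\chi=i\kappa^{-1}\zeta'\hat k+\zeta e_z$. Define
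\begin{align*}
u=(\lambda+ik\cdot U)\chi-\zeta U',\qquad b=i(k\cdot B)\chi-\zeta B'.
\end{align*}
The fields $e^{i\xi}u$ and $e^{i\xi}b$ are divergence-free, and $u_z\not\equiv0$. Substitution gives
\begin{align*}
(\lambda+ik\cdot U)b-i(k\cdot B)u+u_zB'-b_zU'&=0,\\
(\lambda+ik\cdot U)u-i(k\cdot B)b+u_zU'-b_zB'&=-\kappa^2F\chi.
\end{align*}
By \eqref{eq:ode}, $\kappa^2F\chi e^{i\xi}=\nabla_k(F\zeta'e^{i\xi})$, which is annihilated by $P_k$. Thus $\lambda$ is an eigenvalue of $L_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:axi}(i)]
For $\hat k=e_x$ we have $F=(\sin z-c)^2-\beta^2\cos^2z$. We write \eqref{eq:ode} as
\begin{align}
\label{eq:first}
\zeta'=\kappa^2F^{-1}\varphi,\qquad\varphi'=F\zeta.
\end{align}
The transfer matrix over a period $2\pi$ has determinant $1$, and its trace $\Theta(\kappa,c)$ is holomorphic in $\im c>0$. A nontrivial $2\pi n$-periodic solution exists if $\Theta=2$ or $\Theta=2\cos(2\pi/n)$. We also note that
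\begin{align}
\label{eq:meanF}
\int_0^{2\pi}F\,dz=\pi(2c^2+1-\beta^2).
\end{align}

\emph{Kink modes.} Let $\beta<1$. Picard iteration gives
\begin{align*}
\kappa^{-2}(\Theta-2)\longrightarrow\int_0^{2\pi}F\,dz\int_0^{2\pi}F^{-1}\,dz\qquad(\kappa\to0),
\end{align*}
locally uniformly in $c$. The limit is not identically zero, since it tends to $4\pi^2$ as $c\to i\infty$. By \eqref{eq:meanF} it vanishes at $c=i\sqrt{(1-\beta^2)/2}$. Hurwitz's theorem gives a solution of $\Theta=2$ with $\im c>0$ for every small $\kappa$.

\emph{Pinch modes.} Let $\beta<\sqrt3$ and $n\ge2$. Put $c=1+\kappa^2d$, with $d$ in a compact subset of the upper half-plane, and $z=\pi/2+w$ with $|w|\le\pi$. Then
\begin{align*}
F=(f_+-\kappa^2d)(f_--\kappa^2d),\qquad f_\pm(w)=2\sin\tfrac w2\,\big(\pm\beta\cos\tfrac w2-\sin\tfrac w2\big).
\end{align*}
The real function $f_\pm$ vanishes only at $0$ and $\pm w_1$, where $w_1=2\arctan\beta\in(0,\pi)$, and these zeros are simple. Since $|f_\pm-\kappa^2d|\gtrsim|f_\pm|+\kappa^2$, we have
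\begin{align}
\label{eq:Flower}
|F|\gtrsim(|w|+\kappa^2)^2(|w-w_1|+\kappa^2)(|w+w_1|+\kappa^2).
\end{align}
We split the period at $w=\pm\kappa$.

On the two outer intervals \eqref{eq:Flower} gives $\kappa^2\int|F|^{-1}\lesssim\kappa$. Their transfer matrices therefore converge to $\left(\begin{smallmatrix}1&0\\g_\pm&1\end{smallmatrix}\right)$. By \eqref{eq:meanF} with $c=1$, we have $g_++g_-=\pi(3-\beta^2)$.

On $[-\kappa,\kappa]$ we have $\int|F|\to0$ and $\kappa^2\int|F|^{-1}\lesssim1$. The substitution $w=\kappa^2v$ and dominated convergence yield
\begin{align*}
\kappa^2\int_{-\kappa}^\kappa\frac{dw}{F}\longrightarrow\int_\R\frac{dv}{d^2-\beta^2v^2}=-\frac{i\pi}{\beta d}=:h.
\end{align*}
The inner transfer matrix thus converges to $\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$. Multiplying the three matrices, we find
\begin{align*}
\Theta(\kappa,1+\kappa^2d)\longrightarrow2+h(g_++g_-)=2-\frac{i\pi^2(3-\beta^2)}{\beta d}.
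\end{align*}
The convergence is locally bounded and hence locally uniform in $d$. The limit equals $2\cos(2\pi/n)$ at
\begin{align*}
d=\frac{i\pi^2(3-\beta^2)}{4\beta\sin^2(\pi/n)},
\end{align*}
which lies in the upper half-plane. Hurwitz's theorem applies again.

In both cases Lemma \ref{lem:ode} gives $\gamma(\kappa e_x)>0$ for all small $\kappa$.
\end{proof}

In the direction perpendicular to $\bb$, the field drops out of \eqref{eq:ode} and we are left with Kolmogorov's flow. The next proof is the continued fraction argument of Meshalkin and Sinai \cite{MS}.

\begin{lemma}
\label{lem:kolm}
If $k\cdot\bb=0$, $k\cdot\bu>0$ and $|k|<1$, then $\gamma(k)>0$.
\end{lemma}

\begin{proof}
After rescaling $c$ we may assume $\hat k\cdot\bu=1$. Let $c=i\sigma$ with $\sigma>0$. For $\psi=(\sin z-c)\zeta$, equation \eqref{eq:ode} becomes $c\omega=(\omega-\psi)\sin z$ with $\omega=\kappa^2\psi-\psi''$. In terms of the Fourier coefficients $f_\ell$ of $\omega-\psi$, this is
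\begin{align*}
a_\ell f_\ell=f_{\ell+1}-f_{\ell-1},\qquad a_\ell=\frac{2\sigma}{\rho_\ell},\qquad\rho_\ell=1-\frac1{\kappa^2+\ell^2},\qquad\ell\in\Z.
\end{align*}
Here $\rho_0<0$, while $2\sigma\le a_\ell\le a_1$ for $\ell\ge1$. Define the convergent continued fractions $G_\ell=1/(a_\ell+G_{\ell+1})$ for $\ell\ge1$. Set $f_0=1$, $f_\ell=-G_\ell f_{\ell-1}$ and $f_{-\ell}=(-1)^\ell f_\ell$. This sequence decays exponentially, because $G_\ell G_{\ell+1}\le(1+4\sigma^2)^{-1}$. It solves the recursion for $\ell\ne0$, and also for $\ell=0$ if $G_1=\sigma/|\rho_0|$.

The function $G_1$ is continuous in $\sigma$ and at most $1/(2\sigma)$. Replacing the odd-indexed $a_\ell$ by $a_1$ and the even-indexed ones by $2\sigma$ decreases it. Hence $G_1\geq\sqrt{\sigma^2+\rho_1}-\sigma$, which tends to $\sqrt{\rho_1}>0$ as $\sigma\to0$. The intermediate value theorem gives a suitable $\sigma>0$.
\end{proof}

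\subsection{A Toy Model}

If we keep only $L_k$ in \eqref{eq:W} and freeze $k$, a parasitic mode of initial size $\delta$ has relative size about $\delta e^{\gamma\tau}$. This is of order one when
\begin{align*}
A=s\tau\approx\frac s\gamma\log(1/\delta),
\end{align*}
which is \eqref{eq:law}. If $k$ drifts, it stays close to an unstable wave vector only for a bounded interval of $t$. That interval has length comparable to $A$ in the variable $\tau$, which suggests the gain $e^{cA}$ in Theorem \ref{thm:3d}. The next two sections show that the omitted terms do not change these predictions.

\section{Linear Growth for Large Times}
\label{sec:linear}

Fix $k_*\ne0$ and write $\gamma_N=\max_{1\le j\le N}\gamma(jk_*)$ and $\gamma_\infty=\sup_N\gamma_N$. For $0<\varepsilon\le|k_*|/2$, we call an interval of times \emph{$\varepsilon$-frozen} if
\begin{align*}
(s\tau)^{-1}+|k-k_*|\le\varepsilon
\end{align*}
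throughout it. Let $\mathcal U(\tau,\sigma)$ be the solution operator of \eqref{eq:lin}. The operator $D_k$ is a dissipative Fourier multiplier, and the other terms are bounded on $H^r\cap X^N$. We therefore always have the rough bound
\begin{align}
\label{eq:rough}
\|\mathcal U(\tau,\sigma)W\|_{H^r}\le C_{r,N}e^{C_{r,N}(\tau-\sigma)}\|W\|_{H^r},\qquad W\in X^N,\quad\tau\geq\sigma.
\end{align}

\begin{lemma}[Lyapunov form]
\label{lem:form}
Let $0<\mu_0\le\mu_1$, and suppose that $L=L_{k_*}|_{X^N}$ has no spectrum in the strip $\mu_0\le\re\lambda\le\mu_1$. Let $\Pi$ be the Riesz projection for the spectrum to the right of the strip. There are a bounded Hermitian form $\cE$ on $X^N$ and constants $c,\varepsilon>0$ such that, on every $\varepsilon$-frozen interval, solutions of \eqref{eq:lin} in $X^N$ satisfy
\begin{align}
\label{eq:form}
\frac d{d\tau}\cE(W)\le2\mu\,\cE(W)-c\|W\|^2\qquad\text{for all }\mu\in[\mu_0,\mu_1].
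\end{align}
The form $\cE$ is negative definite on $\Pi X^N$. If $\Pi=0$, it is equivalent to $\|\cdot\|^2$.
\end{lemma}

\begin{proof}
The projection $\Pi$ has finite rank. Let $\Pi'=1-\Pi$ and
\begin{align*}
G_0&=2\mu_0\int_0^\infty e^{-2\mu_0t}(e^{tL}\Pi')^*(e^{tL}\Pi')\,dt,\\
G_1&=\int_0^\infty e^{2\mu_1t}(e^{-tL}\Pi)^*(e^{-tL}\Pi)\,dt.
\end{align*}
Both integrals converge in norm, because $L$ is bounded and the strip contains no spectrum. Both operators are nonnegative, and
\begin{align*}
2\re\langle G_0(L-\mu_0)v,v\rangle=-2\mu_0\|\Pi'v\|^2,\qquad2\re\langle G_1(L-\mu_1)v,v\rangle=\|\Pi v\|^2.
\end{align*}
Hence $G=G_0-G_1$ satisfies, for some $c>0$,
\begin{align}
\label{eq:G}
2\re\langle G(L-\mu)v,v\rangle\le-3c\|v\|^2,\qquad\mu\in[\mu_0,\mu_1].
\end{align}

By \eqref{eq:SK} and Duhamel's formula, $e^{tL}\Pi'$ differs from the unitary operator $e^{tS}$ by a compact operator. It follows that $G-1$ is compact. Let $\pi_*$ be the orthogonal projection onto a sufficiently large finite set of Fourier modes, and let $G'=\pi_*(G-1)\pi_*$. Since $L$ is bounded, \eqref{eq:G} holds for $1+G'$ with $2c$ in place of $3c$. We define
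\begin{align*}
\cE(v)=\langle(1+G')v,v\rangle.
\end{align*}

The operator $\pi_*D_k$ is bounded, and $\re\langle D_kW,W\rangle\le0$. Thus
\begin{align*}
\re\langle(1+G')(D_k+R)W,W\rangle\le C\|W\|^2.
\end{align*}
Moreover, $\|L_k-L_{k_*}\|\le C|k-k_*|$ on $X^N$. For smooth solutions on an $\varepsilon$-frozen interval we conclude that
\begin{align*}
\frac d{d\tau}\cE(W)\le2\mu\,\cE(W)-(2c-C\varepsilon)\|W\|^2.
\end{align*}
This is \eqref{eq:form} for small $\varepsilon$. By density its integrated form holds for all $L^2$ solutions.

Finally, $t\mapsto\cE(e^{t(L-\mu_1)}v)$ has derivative at most $-2c\|e^{t(L-\mu_1)}v\|^2$. If $0\neq v\in\Pi X^N$, this function tends to $0$ as $t\to-\infty$, and so $\cE(v)<0$. If $\Pi=0$, it tends to $0$ as $t\to\infty$, and so
\begin{align*}
\cE(v)\ge2c\int_0^1\|e^{t(L-\mu_1)}v\|^2\,dt\gtrsim\|v\|^2. &\qedhere
\end{align*}
\end{proof}

Higher derivatives do not affect the exponential rates. Indeed, $\p_z^r$ commutes with $P_k$, $D_k$ and $R$. By \eqref{eq:SK}, the operators $[\p_z^r,S]$ and $\p_z^rK$ map $H^{r-1}\cap X^N$ to $L^2$. For smooth solutions in $X^N$ and $r\ge1$ we thus have
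\begin{align*}
\frac d{d\tau}\|\p_z^rW\|\le C\|W\|_{H^{r-1}}+\frac C{s\tau}\|\p_z^rW\|.
\end{align*}
By interpolation, for every $\vartheta>0$ there are $\varepsilon,C>0$ such that, on $\varepsilon$-frozen intervals,
\begin{align}
\label{eq:high}
\frac d{d\tau}\|\p_z^rW\|\le\vartheta\|\p_z^rW\|+C\|W\|.
\end{align}

\begin{lemma}[Upper bound]
\label{lem:upper}
Let $\Gamma>\gamma_N$ and let $r\ge0$ be an integer. There are $\varepsilon,C>0$ such that, for $\sigma\le\tau$ in an $\varepsilon$-frozen interval,
\begin{align*}
\|\mathcal U(\tau,\sigma)W\|_{H^r}\le Ce^{\Gamma(\tau-\sigma)}\|W\|_{H^r},\qquad W\in X^N.
\end{align*}
\end{lemma}

\begin{proof}
For $r=0$, apply Lemma \ref{lem:form} with $\mu_0=\mu_1=\Gamma$. For $r\ge1$, insert this bound in \eqref{eq:high} with $\vartheta=\Gamma/2$.
\end{proof}

\begin{lemma}[Lower bound]
\label{lem:cone}
In the setting of Lemma \ref{lem:form}, fix an integer $r\ge0$ and take $\varepsilon$ small enough. Let $W$ be a smooth solution of \eqref{eq:lin} in $X^N$, on an $\varepsilon$-frozen interval that starts at $\tau_1$, and suppose $\cE(W(\tau_1))<0$. Then $a=\sqrt{-\cE(W)}$ is defined on the whole interval, and for $\sigma\leq\tau$
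\begin{align*}
a(\tau)\ge e^{\mu_1(\tau-\sigma)}a(\sigma),\qquad C^{-1}a\le\|W\|\le\|W\|_{H^r}\le Ca.
\end{align*}
Apart from the fixed parameters, $C$ depends only on $\|W(\tau_1)\|_{H^r}/a(\tau_1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:form}, $\cE(W)$ stays negative and $(a^2)'\ge2\mu_1a^2+c\|W\|^2$. This gives the first inequality. The bound $a\lesssim\|W\|$ holds because $\cE$ is bounded. For $\tau\ge\tau_1+1$, we use \eqref{eq:rough} to obtain
\begin{align*}
a(\tau)^2\ge c\int_{\tau-1}^\tau\|W(\sigma)\|^2\,d\sigma\gtrsim\|W(\tau)\|^2.
\end{align*}
For $\tau\le\tau_1+1$, \eqref{eq:rough} gives $\|W(\tau)\|\lesssim\|W(\tau_1)\|\le Ca(\tau)$. Now \eqref{eq:high} with $\vartheta=\mu_1/2$ yields
\begin{align*}
\|\p_z^rW(\tau)\|\le e^{\vartheta(\tau-\tau_1)}\|\p_z^rW(\tau_1)\|+C\int_{\tau_1}^\tau e^{\vartheta(\tau-\sigma)}a(\sigma)\,d\sigma\le C'a(\tau). &\qedhere
\end{align*}
\end{proof}

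For the rest of the article we assume $\gamma_\infty>0$ and fix $J$ with $2\gamma_J>\gamma_\infty$. Since the unstable spectrum is discrete, we can choose $\mu$ and $\Gamma$ such that
\begin{align}
\label{eq:rates}
\mu<\gamma_J,\qquad\gamma_\infty<\Gamma<2\mu,\qquad\sigma(L_{k_*}|_{X^J})\cap\{\mu\le\re\lambda<\gamma_J\}=\emptyset.
\end{align}
Let $\cE_*$ be the form of Lemma \ref{lem:form} for $N=J$ and $\mu_0=\mu_1=\mu$. Take an eigenfunction $v\in X_j$, $1\le j\le J$, whose eigenvalue has real part $\gamma_J$. Then $v+\bar v$ is real and divergence-free, and it lies in $\Pi X^J$, so $\cE_*(v+\bar v)<0$. Truncating its Fourier series, we obtain a real trigonometric polynomial $W_*\in X^J$ with
\begin{align}
\label{eq:Wstar}
P_{k_*}W_*=W_*,\qquad(W_*)_{\neq}=W_*,\qquad\cE_*(W_*)<0.
\end{align}

In the axisymmetric case the wave vector does not drift, and we can follow solutions from the initial time.

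\begin{pro}
\label{pro:dich}
Let $k(t)\equiv k_*=\kappa e_x$ and define
\begin{align*}
E=\Big\{W_0\in\mathcal H_J:\int_{\tau_0}^\infty e^{-2\mu\tau}\|\mathcal U(\tau,\tau_0)W_0\|^2\,d\tau<\infty\Big\}.
\end{align*}
Then $E$ is a closed proper subspace of $\mathcal H_J$. If $W_0\in\mathcal H_J\setminus E$ and $W=\mathcal U(\cdot,\tau_0)W_0$, then $\cE_*(W(\tau))<0$ for all large $\tau$, and
\begin{align}
\label{eq:exact}
\lim_{\tau\to\infty}\tau^{-1}\log\|W(\tau)\|=\gamma_J.
\end{align}
\end{pro}

\begin{proof}
It is clear that $E$ is a subspace. Let $\mu_1\in[\mu,\gamma_J)$, and let $\cE$ and $\varepsilon$ be given by Lemma \ref{lem:form} for the strip $[\mu,\mu_1]$. The interval $[\tau_\varepsilon,\infty)$ with $\tau_\varepsilon=\max\{\tau_0,(s\varepsilon)^{-1}\}$ is $\varepsilon$-frozen. There are two cases.

If $\cE(W)\ge0$ on this whole interval, we integrate \eqref{eq:form} with the rate $\mu$ and find $W_0\in E$.

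If $\cE(W)<0$ at one time of the interval, then \eqref{eq:form} with the rate $\mu_1$ gives $\|W\|^2\gtrsim-\cE(W)\gtrsim e^{2\mu_1\tau}$ from then on. In particular $W_0\notin E$.

The second alternative is an open condition on $W_0$, so $E$ is closed. It holds for every $W_0\notin E$ and every $\mu_1<\gamma_J$, which gives the lower bound in \eqref{eq:exact}. The choice $\mu_1=\mu$ gives the claim about $\cE_*$. The upper bound in \eqref{eq:exact} follows from Lemma \ref{lem:upper}.

By \eqref{eq:Wstar}, the open set $\{\cE_*<0\}$ meets $\mathcal H_J$. By Lemma \ref{lem:dense} below, $\mathcal U(\tau_\varepsilon,\tau_0)\mathcal H_J$ is dense in $\mathcal H_J$. Hence the second alternative occurs for some $W_0$, and $E\ne\mathcal H_J$.
\end{proof}

\section{Nonlinear Growth and Disruption}
\label{sec:nonlinear}

We first fix the order of the expansion. Let $\tilde W$ and $Z$ be real and divergence-free with $\|\tilde W\|_{H^4}\le1$ and $\|Z\|_{H^3}\le1$. We have $\langle Q_k(V,\p^\alpha Z),\p^\alpha Z\rangle=0$ for every real divergence-free $V$. The standard commutator estimate and $s\tau\ge A_0$ thus give
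\begin{align}
\label{eq:energy}
\Big\langle Q_k(\Phi+\tilde W+Z,Z)+Q_k(Z,\Phi+\tilde W)+\frac{(D_k+R)Z}{s\tau},\ Z\Big\rangle_{H^3}\le\Lambda\|Z\|_{H^3}^2.
\end{align}
The constant $\Lambda$ is uniform in $|k-k_*|\le|k_*|/2$ and involves no frequency restriction. We fix an integer $M\ge2$ with $(M+1)\mu>\Lambda$.

\begin{pro}
\label{pro:nonlinear}
For every $C_*\geq1$ there are $a_*,C>0$ with the following property. Let $I=[\sigma_0,\sigma_1]\subset[\tau_0,\infty)$ be an interval on which $|k-k_*|\le|k_*|/2$, and assume:
\begin{enumerate}
\item[(a)] For $\sigma\le\tau$ in $I$ and $4\le r\le M+3$, the norm of $\mathcal U(\tau,\sigma)$ on $H^r\cap X^{MJ}$ is at most $C_*e^{\Gamma(\tau-\sigma)}$.
\item[(b)] $W_1\in X^J$ is a smooth, real, divergence-free solution of \eqref{eq:lin} on $I$ with $\|W_1\|_{H^{M+3}}\le C_*a$. Here $a:I\to(0,a_*]$ is continuous and satisfies $a(\tau)\ge e^{\mu(\tau-\sigma)}a(\sigma)$ for $\sigma\le\tau$.
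\end{enumerate}
Then the solution $W$ of \eqref{eq:W} with $W(\sigma_0)=W_1(\sigma_0)$ is smooth on $I$, and
\begin{align*}
\|W-W_1\|_{H^3}\le Ca^2\qquad\text{on }I.
\end{align*}
\end{pro}

\begin{proof}
Following \cite{Gre}, we define for $2\le p\le M$
\begin{align*}
W_p(\tau)=\int_{\sigma_0}^\tau\mathcal U(\tau,\sigma)\sum_{i+j=p}Q_k(W_i,W_j)(\sigma)\,d\sigma\in X^{pJ}.
\end{align*}
These fields are real and divergence-free. For $r\ge2$ we have
\begin{align*}
\|Q_k(W,W')\|_{H^r}\lesssim\|W\|_{H^{r+1}}\|W'\|_{H^{r+1}}.
\end{align*}
Since $p\mu>\Gamma$ by \eqref{eq:rates}, induction on $p$ gives
\begin{align*}
\|W_p(\tau)\|_{H^{M+4-p}}\lesssim\int_{\sigma_0}^\tau e^{\Gamma(\tau-\sigma)}a(\sigma)^p\,d\sigma\le\frac{a(\tau)^p}{p\mu-\Gamma}.
\end{align*}
For small $a_*$, the sum $\tilde W=\sum_{p=1}^MW_p$ therefore satisfies $\|\tilde W\|_{H^4}\le1$. It solves \eqref{eq:W} up to the terms $Q_k(W_i,W_j)$ with $i+j>M$, and these are $O(a^{M+1})$ in $H^3$.

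Let $Z=W-\tilde W$, so that $Z(\sigma_0)=0$. As long as $\|Z\|_{H^3}\le1$, \eqref{eq:energy} gives
\begin{align*}
\|Z(\tau)\|_{H^3}\lesssim\int_{\sigma_0}^\tau e^{\Lambda(\tau-\sigma)}a(\sigma)^{M+1}\,d\sigma\le\frac{a(\tau)^{M+1}}{(M+1)\mu-\Lambda}.
\end{align*}
For small $a_*$ this implies $\|Z\|_{H^3}\le1/2$. The solution and the estimate thus extend to all of $I$. Finally, $W-W_1=Z+\sum_{p\ge2}W_p$ is $O(a^2)$ in $H^3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:axi}(ii)}

Take $k(t)\equiv k_*=\kappa e_x$, and let $E$ be as in Proposition \ref{pro:dich}. Let $V_0\in\mathcal H_J\setminus E$ be smooth and put
\begin{align*}
W^0(\tau)=\mathcal U(\tau,\tau_0)V_0/A_0.
\end{align*}
Choose $\tau_1$ so large that $\cE_*(W^0(\tau_1))<0$ and that Lemmas \ref{lem:upper} and \ref{lem:cone} apply on $[\tau_1,\infty)$ for all $r\leq M+3$. We use them with $N=MJ$ and $N=J$, respectively. Define
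\begin{align*}
a^0(\tau)=\begin{cases}\sqrt{-\cE_*(W^0(\tau))}&\text{for }\tau\ge\tau_1,\\ e^{\mu(\tau-\tau_1)}a^0(\tau_1)&\text{for }\tau_0\le\tau\le\tau_1.\end{cases}
\end{align*}
On $[\tau_0,\tau_1]$ we use \eqref{eq:rough}. Then $W_1=\delta W^0$ and $a=\delta a^0$ satisfy (a) and (b) on every interval $[\tau_0,\sigma_1]$ with $a(\sigma_1)\le a_*$. The constant $C_*$ depends neither on $\delta$ nor on $\sigma_1$. In addition, $\|W^0\|\ge c_0a^0$ for $\tau\ge\tau_1$ and some $c_0>0$. We decrease $a_*$ so that $Ca_*\le c_0/2$, where $C$ is the constant of Proposition \ref{pro:nonlinear}, and we set $\theta=c_0a_*/2$.

For small $\delta$ there is a unique $\sigma_\delta>\tau_1$ with $a(\sigma_\delta)=a_*$. By Proposition \ref{pro:nonlinear}, the solution is smooth on $[\tau_0,\sigma_\delta]$. Since $W_1$ has zero horizontal average,
\begin{align*}
\|W_{\neq}(\sigma_\delta)\|\ge c_0a_*-Ca_*^2\ge\theta,\qquad\|W_{\neq}\|\le C'a\quad\text{on }[\tau_0,\sigma_\delta].
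\end{align*}
For small $\delta$ there is therefore a first time $\tau_\delta\le\sigma_\delta$ with $\|W_{\neq}(\tau_\delta)\|=\theta$, and it satisfies
\begin{align*}
\theta/C'\le\delta a^0(\tau_\delta)\le a_*.
\end{align*}
By \eqref{eq:exact} and Lemma \ref{lem:cone}, $\tau^{-1}\log a^0(\tau)\to\gamma_J$. Hence $\tau_\delta/\log(1/\delta)\to1/\gamma_J$. Since $V_{\neq}=AW_{\neq}$ and $A=s\tau$, this proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:3d}}

Let $k_2=2\pi/L_y$ and $k_*=k_2(-\varrho,1)$. Then
\begin{align*}
k_*\cdot\bb=0,\qquad k_*\cdot\bu=\frac{qk_2}{s+\eta}>0,\qquad|k_*|<1.
\end{align*}
Lemma \ref{lem:kolm} shows that $\gamma_\infty>0$ for this $k_*$, so Section \ref{sec:linear} applies. Fix $\varepsilon$ so small that Lemma \ref{lem:upper} with $N=MJ$ and Lemma \ref{lem:cone} for $\cE_*$ hold for all $r\le M+3$.

For an integer $l$, take $k_1=-2\pi l/L_x$. The wave vector $k(t)$ then passes through $k_*$ at the time
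\begin{align*}
t_l=\frac{L_y}{qL_x}\,l-\frac\varrho q.
\end{align*}
In particular $V_*=W_*(k_*\cdot(x,y),z)$, with $W_*$ as in \eqref{eq:Wstar}, satisfies the periodicity conditions at each time $t_l$. We consider only those $l$ for which $t_l\ge0$ and $A(t_l)\ge2/\varepsilon$. Let $\sigma_l=A(t_l)/s$. For $t\geq t_l$ we have
\begin{align}
\label{eq:times}
t-t_l\le\frac{\tau-\sigma_l}{A(t_l)},\qquad|k(t)-k_*|=qk_2(t-t_l).
\end{align}
Thus $I_l=[\sigma_l,\sigma_l+hA(t_l)]$ is $\varepsilon$-frozen for $h=\varepsilon/(2qk_2)$.

Let $W_1=\delta\,\mathcal U(\cdot,\sigma_l)W_*$ and $a=\sqrt{-\cE_*(W_1)}$. By Lemmas \ref{lem:upper} and \ref{lem:cone}, the bounds in (a) and (b) hold on $I_l$, and $\|W_1\|\ge c_0a$ there. The constants do not depend on $l$ or $\delta$, because $\dot k=qk_2e_x$ and $W_*$ do not. Choose $a_*$ and $\theta$ as in the preceding proof. We have
\begin{align*}
a(\sigma_l)=c_1\delta,\qquad a(\tau)\ge c_1\delta e^{\mu(\tau-\sigma_l)},\qquad c_1=\sqrt{-\cE_*(W_*)}.
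\end{align*}
Choose $\delta_0$ so that $c_1\delta_0<a_*$ and $\delta_0<c_1/a_*$, and let $c=\mu h/2$. If $e^{-cA(t_l)}\le\delta\le\delta_0$, then $a$ reaches the value $a_*$ at a time $\sigma_*$ with
\begin{align*}
\sigma_*-\sigma_l\le\frac2\mu\log(1/\delta)\le hA(t_l).
\end{align*}
Proposition \ref{pro:nonlinear} on $[\sigma_l,\sigma_*]$ shows that the solution is smooth there and that $\|W_{\neq}(\sigma_*)\|\ge\theta$. The bound on $T$ follows from \eqref{eq:times}.\qed

\medskip

We have shown that parasitic modes disrupt channel flows in the full equations, in spite of the growth of the channel, the background shear and dissipation. Two questions are left open. The first is whether channel flows with $\beta\ge\sqrt3$ are unstable to perturbations at $t=0$. The second is whether \eqref{eq:law} holds, with $\gamma_\infty$ in place of $\gamma_J$, for generic smooth axisymmetric perturbations that are not band-limited. The latter calls for a version of Lemma \ref{lem:upper} that is uniform in $N$.

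\appendix

\section{Density of the Range}
\label{app}

We use the classical backward uniqueness theorem for parabolic inequalities \cite{LM,AN} in the following form. Let $\mathcal A\ge0$ be self-adjoint on a Hilbert space $\mathcal H$. Suppose that $Y\in C([0,T];\mathcal H)$ is a mild solution of $Y'+\mathcal AY=f$ with $\|f(t)\|\le C\|Y(t)\|$. If $Y(T)=0$, then $Y\equiv0$.

\begin{lemma}
\label{lem:dense}
If $k(t)\equiv\kappa e_x$, then $\mathcal U(\tau,\tau_0)\mathcal H_J$ is dense in $\mathcal H_J$ for every $\tau\ge\tau_0$.
\end{lemma}

\begin{proof}
We complexify $\mathcal H_J$ and return to the time $t$. Equation \eqref{eq:lin} then reads $\p_tW=D_kW+G(t)W$, with $G(t)$ bounded on bounded time intervals. It suffices to prove that the adjoint solution operator is injective. After reversing time, this is backward uniqueness for
\begin{align*}
Y'=D_k^*Y+\tilde G(t)Y,\qquad\tilde G(t)\text{ bounded}.
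\end{align*}
On the Fourier mode $e^{i(j\xi+\ell z)}$, the operator $D_k^*$ acts on the pair $(u,b)$ by the dissipative matrix
\begin{align*}
\begin{pmatrix}-\nu\rho&-iB_0\ell\\-iB_0\ell&-\eta\rho\end{pmatrix},\qquad\rho=j^2\kappa^2+\ell^2.
\end{align*}
If $\nu=\eta$, this matrix is normal. If $\nu\ne\eta$, its quotient by $\rho$ tends to $\operatorname{diag}(-\nu,-\eta)$ as $|\ell|\to\infty$, and this limit has distinct eigenvalues. The matrix is then diagonalizable for all large $|\ell|$, by transformations that are uniformly bounded together with their inverses. The finitely many remaining modes can be absorbed in $\tilde G$.

After a bounded invertible change of unknown we may therefore assume that $D_k^*=-\mathcal A+i\mathcal B$, where $\mathcal A\geq0$ and $\mathcal B$ are commuting self-adjoint multipliers. The function $\tilde Y=e^{-it\mathcal B}Y$ satisfies $\|\tilde Y'+\mathcal A\tilde Y\|\le C\|\tilde Y\|$, and the theorem quoted above applies.
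\end{proof}

\end{document}
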